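\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\ov}{\overline}

\begin{document}

\title{Tame and non-tame CAT(0) boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{CAT(0) group, visual boundary, tame dynamical system, enveloping semigroup, cube complex, factor system}
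\subjclass[2020]{Primary 37B05, 20F67; Secondary 20F65, 54H15}

\begin{abstract}
We construct a finite nonpositively curved square complex whose fundamental group has no tame boundary: for every geometric action of this group on a CAT(0) space, the boundary action is minimal and its enveloping semigroup contains $\beta\N$. In the opposite direction, a chain condition on the hyperplanes of a CAT(0) cube complex makes the action on the visual compactification tame. The condition holds for complexes with a factor system, hence in the virtually compact special case. It follows that there is a cocompactly cubulated group none of whose cubulations has a factor system.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

An action of a group on a compact metrizable space is \emph{tame} when every sequence of group elements has a subsequence which converges pointwise. This notion goes back to K\"ohler \cite{Ko}. It marks a sharp dichotomy: the enveloping semigroup either consists of pointwise limits of sequences, or contains a copy of $\beta\N$ \cite{GM1}. The tame systems are also those which can be represented on Banach spaces not containing $l_1$ \cite{GM-rose}.

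A group acts \emph{geometrically} on a proper CAT(0) space $Y$ if it acts properly and cocompactly by isometries. It then acts on the visual boundary $\partial Y$. This paper answers the following question.

\begin{question}\label{q:main}
Is the action of a CAT(0) group on its visual boundary always tame? Is this true at least for groups acting geometrically on CAT(0) cube complexes?
\end{question}

We have not seen the question stated in print, but it is the case left open by several known results, all of which point to a positive answer. For Gromov hyperbolic spaces tameness follows at once from the convergence property. For general CAT(0) groups, the $\pi$-convergence theorem of Papasoglu and Swenson \cite{PS} provides subsequences converging pointwise outside a Tits ball of radius $\pi$. Guralnik and Swenson \cite{GS} obtain limits on the whole boundary by using ultrafilters. Actions on dendrites are tame \cite{GM-tree}. The closest result is a recent theorem of Megrelishvili \cite{Me}: actions by automorphisms on compact median algebras of finite rank are tame. This includes the \emph{Roller} compactification of every finite dimensional CAT(0) cube complex.

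Nevertheless, both parts of Question \ref{q:main} have a negative answer, already in dimension two. In Section \ref{s:example} we define a group $G$, the fundamental group of a finite nonpositively curved square complex, with the following property. \emph{For every geometric action of $G$ on a CAT(0) space $Y$, the system $(G,\partial Y)$ is not tame} (Theorem \ref{t:wild}). These systems are minimal (Proposition \ref{p:minimal}).

We also show that the answer is positive for the most familiar cube complexes. \emph{If the crossing relation on hyperplanes satisfies a chain condition, then the full automorphism group acts tamely on the visual compactification} (Theorem \ref{t:tame}).

\medskip
Among locally finite, finite dimensional CAT(0) cube complexes, consider the following classes:
\begin{enumerate}
\item $\mathrm{VS}$, the universal covers of compact virtually special complexes \cite{HW}. The standard complexes of right-angled Artin and Coxeter groups belong here.
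\item $\mathrm{FS}$, the complexes having a factor system in the sense of Behrstock, Hagen and Sisto \cite{BHS}.
\item $\mathrm{CC}$, the complexes with the chain condition (Definition \ref{d:cc}).
\item $\mathrm{Tame}$, the complexes $X$ such that $(\Aut(X),X\cup\partial X)$ is tame.
\end{enumerate}
Then
$$
\mathrm{VS}\subset\mathrm{FS}\subset\mathrm{CC}\subset\mathrm{Tame}.
$$
The first inclusion is \cite[Proposition B]{BHS}. The others are Proposition \ref{p:fs} and Theorem \ref{t:tame}.

Thus boundary dynamics can obstruct the existence of a factor system. Behrstock, Hagen and Sisto asked whether every cocompact cubulation has one (see also \cite{HS}), and Shepherd \cite{Sh} found a cubulation which does not. His theorem concerns one particular cubulation. For our group all cubulations are excluded at once (Corollary \ref{c:nofs}). The idea of gluing extra squares to an irreducible quotient of a product of trees is taken from Shepherd's construction, which rests on Wise's anti-tori \cite{Wi}. Here we glue along a subtree so large that its translates always overlap, and yet small enough that they can be pulled apart independently at infinitely many scales.

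\section{Preliminaries}

\subsection{Tame systems}

Let $Z$ be a compact space. A bounded sequence $\varphi_n\in C(Z)$ is \emph{independent} if there are reals $\alpha<\beta$ such that for each $A\subset\N$ some $z\in Z$ satisfies
$$
\varphi_n(z)\le\alpha\quad(n\in A),\qquad \varphi_n(z)\ge\beta\quad(n\notin A).
$$
Clearly such a sequence has no pointwise convergent subsequence. An action of a group $G$ on $Z$ is \emph{tame} if no orbit $\{\varphi\circ g:g\in G\}$, $\varphi\in C(Z)$, contains an independent sequence. The \emph{enveloping semigroup} $E(G,Z)$ is the closure of the image of $G$ in $Z^Z$.

\begin{thm}[\cite{Ro,GM1,GM-rose}]\label{t:known}
For an action of $G$ on a compact metrizable space $Z$ the following are equivalent:
\begin{enumerate}
\item the action is tame;
\item every sequence in $G$ has a subsequence converging pointwise on $Z$;
\item $E(G,Z)$ is a Fr\'echet space;
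\item the action is representable on a Banach space not containing $l_1$.
\end{enumerate}
\end{thm}

\subsection{The visual compactification}

Our reference for CAT(0) spaces is \cite{BH}. Let $(Y,d)$ be a proper CAT(0) space and $\ov Y=Y\cup\partial Y$. For $x,y\in Y$ put
$$
b_z^x(y)=d(y,z)-d(x,z)\quad(z\in Y),\qquad
b_z^x(y)=\lim_{s\to\infty}\bigl(d(y,c(s))-s\bigr)\quad(z\in\partial Y),
$$
where $c$ is the ray from $x$ to $z$. These functions of $y$ are $1$-Lipschitz, and $b_z^x(y)=b_z^v(y)-b_z^v(x)$ for every $v\in Y$. The map $z\mapsto b^x_z$ embeds the compact space $\ov Y$ in $C(Y)$, equipped with uniform convergence on bounded sets \cite[II.8]{BH}.

For $z,z'\in\partial Y$, represented by rays $c,c'$, let
$$
\delta(z,z')=\lim_{s\to\infty}d(c(s),c'(s))/s .
$$
This metric does not depend on the choice of rays. If $c(0)=c'(0)$, then $d(c(s),c'(s))\le s\,\delta(z,z')$ by convexity.

\begin{lem}\label{l:tits}
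If $d(x,y)\le R<s$ and $z,z'\in\partial Y$, then
$$
|b_z^x(y)-b_{z'}^x(y)|\le s\,\delta(z,z')+\frac{R^2}{2(s-R)} .
$$
\end{lem}

\begin{proof}
Let $c$ be the ray from $x$ to $z$ and $b=b^x_z(y)$, so that $|b|\le R$. By the CAT(0) inequality the function $\psi(s)=d(y,c(s))^2-s^2$ is convex. Since $\psi(s)/s\to2b$, we have $\psi(s)\le\psi(0)+2bs$. Hence $d(y,c(s))^2\le(s+b)^2+R^2$, and
$$
b\le d(y,c(s))-s\le b+\frac{R^2}{2(s-R)} .
$$
Compare this with the same estimate for $z'$.
\end{proof}

\subsection{Cube complexes}\label{s:cube}

Up to the end of Section \ref{s:tame}, $X$ is a locally finite CAT(0) cube complex of dimension $D<\infty$, with its CAT(0) metric $d$. It has countably many hyperplanes.

The carrier of a hyperplane $h$ is a convex subcomplex isometric to $h\times[0,1]$. Its second coordinate extends to a continuous map $\pi_h:X\to[0,1]$ which is locally constant off the carrier, and $h=\pi_h^{-1}(1/2)$. Two distinct hyperplanes \emph{cross} if they meet. At most $D$ hyperplanes can cross pairwise. We use the following standard facts.

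\begin{enumerate}
\item[(C1)] The function $\pi_h$ is monotone along geodesics. If it is not constant along a ray issuing from a vertex, then it takes both values $0$ and $1$ there, and we say that the ray \emph{crosses} $h$.
\item[(C2)] If $\pi_k$ is not constant on $h$, then $k$ crosses $h$.
\item[(C3)] The metric $d_1(y,y')=\sum_h|\pi_h(y)-\pi_h(y')|$ satisfies $d\le d_1\le\sqrt D\,d$.
\item[(C4)] For a vertex $v$ and a set $A$ of hyperplanes,
$$
X(v,A)=\{y:\ \pi_k(y)=\pi_k(v)\text{ for all }k\notin A\}
$$
is a convex subcomplex, which is finite if $A$ is finite. If each member of $A$ crosses each member of $A'$, then $X(v,A\cup A')=X(v,A)\times X(v,A')$; see \cite[Lemma 2.5]{CS}.
\end{enumerate}

When a base vertex $v$ is specified we normalize $\pi_h(v)=0$, and write $h<k$ if $h$ separates $v$ from $k$. In this case $\pi_k(y)>0$ implies $\pi_h(y)=1$. Each hyperplane has finitely many predecessors. Two distinct hyperplanes which separate $v$ from the same point either cross or are comparable. If $h<h'<h''$, then a hyperplane crossing $h$ and $h''$ also crosses $h'$.

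A \emph{chain} is an infinite sequence $h_1<h_2<\cdots$. For a chain, (C3) gives
\begin{equation}\label{e:deep}
\pi_{h_j}(y)<1,\quad \pi_{h_{j+m}}(y')>0\quad\Longrightarrow\quad d(y,y')\ge(m-1)/\sqrt D .
\end{equation}
We say that $z\in\partial X$ \emph{lies beyond} the chain if each $\pi_{h_j}$ attains the value $1$ on a ray representing $z$. By \eqref{e:deep}, this does not depend on the ray.

The embedding used in the next proof is that of \cite{BCGNW}.

\begin{lem}\label{l:interval}
Let $W$ be a set of hyperplanes, any two of which either cross or are comparable with respect to $v$. Then $(\partial X(v,W),\delta)$ is totally bounded.
\end{lem}

\begin{proof}
By Dilworth's theorem, $W$ is a disjoint union of linearly ordered sets $W_1,\dots,W_D$. Define $\Phi:X(v,W)\to\R^D$ by $\Phi_i=\sum_{k\in W_i}\pi_k$. Along $W_i$ the values $\pi_k(y)$ have the form $1,\dots,1,s,0,0,\dots$. So the differences $\pi_k(y)-\pi_k(y')$, $k\in W_i$, have a common sign, and $\|\Phi(y)-\Phi(y')\|_1=d_1(y,y')$.

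Let $c_1,\dots,c_m$ be rays from $v$ in $X(v,W)$ whose endpoints have mutual $\delta$-distances greater than $\eps$. By (C3), for large $s$ the vectors $\Phi(c_j(s))/s$ are $\eps$-separated in the $l_1$-ball of radius $\sqrt D$ in $\R^D$. This bounds $m$ in terms of $\eps$ and $D$.
\end{proof}

\section{The chain condition and regular points}

For a set $A$ of hyperplanes, let $A^\perp$ be the set of hyperplanes which cross every member of $A$. Note that $A\cap A^\perp=\emptyset$ and $A^{\perp\perp\perp}=A^\perp$. Orthogonal complements of this kind were used in the study of factor systems by Hagen and Susse \cite{HS}.

\begin{defin}\label{d:cc}
The complex $X$ satisfies the \emph{chain condition} if every set $A$ of hyperplanes has a finite subset $A_0$ with $A_0^\perp=A^\perp$.
\end{defin}

Under this condition there are only countably many sets of the form $A^\perp$. Every decreasing sequence of such sets stabilizes. Applying $\perp$, we see that every increasing sequence stabilizes too.

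\subsection{Factor systems}

A \emph{factor system} \cite[Definition 8.1]{BHS} is a family of nonempty convex subcomplexes of $X$. We need only three of its properties:
\begin{enumerate}
\item it contains every unbounded combinatorial hyperplane, that is, every unbounded side $h\times\{0\}$ or $h\times\{1\}$ of a carrier;
\item together with $C$ and $C'$ it contains the gate projection $\mathfrak g_C(C')\subset C$, whenever the latter is unbounded;
\item there is $\Delta$ such that each vertex lies in at most $\Delta$ of its members.
\end{enumerate}
Recall that the hyperplanes meeting $\mathfrak g_C(C')$ are exactly those meeting both $C$ and $C'$.

\begin{prop}\label{p:fs}
A complex with a factor system satisfies the chain condition.
\end{prop}

\begin{proof}
Otherwise there are hyperplanes $k_1,k_2,\dots$ for which the sets $\{k_1,\dots,k_j\}^\perp$ strictly decrease. All these sets are infinite. Let $C'_j$ be a combinatorial hyperplane of $k_j$, and put $C_1=C'_1$ and $C_{j+1}=\mathfrak g_{C_j}(C'_{j+1})$. The hyperplanes meeting $C_j$ form the set $\{k_1,\dots,k_j\}^\perp$. Thus $C_1\supsetneq C_2\supsetneq\cdots$ are unbounded and belong to the factor system. A vertex of $C_{\Delta+1}$ violates (3).
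\end{proof}

\subsection{Regular points}

\begin{defin}
A chain $h_1<h_2<\cdots$ is \emph{$N$-regular} if $\{h_j,h_{j+1}\}^\perp=N$ for all $j$. For a vertex $v$, let $\Reg(v,N)$ be the set of points of $\partial X(v,N^\perp)$ which lie beyond some $N$-regular chain based at $v$.
\end{defin}

If $c$ is an $N$-regular chain, then $N=c^\perp$, and a hyperplane outside $N$ crosses at most one member of $c$.

\begin{lem}\label{l:below}
Let $\zeta\in\partial X(v,N^\perp)$ lie beyond an $N$-regular chain $(h_j)$ based at $v$. If the ray from $v$ to $\zeta$ crosses $k$, then $k<h_j$ for all large $j$.
\end{lem}

\begin{proof}
We have $k\in N^\perp$, so $k\notin N$. Hence $k$ is comparable with all but at most one of the $h_j$. It has only finitely many predecessors.
\end{proof}

\begin{lem}\label{l:subchain}
Under the chain condition every chain has a regular subchain.
\end{lem}

\begin{proof}
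The sets $\{h_j:j\ge m\}^\perp$ increase with $m$, so they equal a fixed set $N$ for all large $m$. For each such $m$ the chain condition gives $m'>m$ with
$$
N=\{h_m,h_{m+1},\dots,h_{m'}\}^\perp=\{h_m,h_{m'}\}^\perp .
$$
Now iterate $m\mapsto m'$.
\end{proof}

Suppose that $N_1,\dots,N_r$ are sets of the form $A^\perp$, and that $N_i^\perp\subset N_j$ for $i\ne j$. By (C4) the complexes $P_i=X(v,N_i^\perp)$ span a convex product $P_1\times\dots\times P_r$ in $X$. Let $\zeta_i\in\partial P_i$, and let $\theta$ be a unit vector of $\R^r$ with positive coordinates. We write $[\theta;\zeta_1,\dots,\zeta_r]$ for the endpoint of the ray whose $i$-th coordinate runs from $v$ to $\zeta_i$ with speed $\theta_i$. The set
$$
Z(v;N_1,\dots,N_r)=\bigl\{[\theta;\zeta_1,\dots,\zeta_r]:\ \zeta_i\in\Reg(v,N_i)\bigr\},
$$
where $\theta$ runs over all such vectors, will be called a \emph{stratum}.

The following proposition is a variant of Hagen's decomposition of unidirectional boundary sets \cite{Ha}.

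\begin{prop}\label{p:strata}
Under the chain condition, $\partial X$ is the union of countably many strata.
\end{prop}

\begin{proof}
There are only countably many strata. Let $z\in\partial X$, fix a base vertex $o$, and let $W$ be the infinite set of hyperplanes crossed by the ray from $o$ to $z$. By Ramsey's theorem and Lemma \ref{l:subchain}, every infinite subset of $W$ contains a regular chain.

Choose regular chains $c_1,\dots,c_r\subset W$, with $r\le D$ as large as possible, such that members of different chains always cross. Put $N_i=c_i^\perp$ and $K_i=N_i^\perp$. For $i\neq j$ we have $c_j\subset N_i$, and therefore $K_i\subset N_j$.

We claim that $W\setminus(N_i\cup K_i)$ is finite for each $i$. Write $c_i=(h_j)$, and let $k\in W\setminus N_i$ be neither $h_2$ nor a predecessor of $h_2$. Since $k$ crosses at most one $h_j$, we have $h_1<k<h_m$ for large $m$. Every member of $N_i$ crosses $h_1$ and $h_m$, hence crosses $k$. So $k\in K_i$, which proves the claim.

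By the maximality of $r$, the set $W\cap N_1\cap\dots\cap N_r$ is finite. Together with the claim this shows that $W_0=W\setminus\bigcup_iK_i$ is finite. Take a point of the ray at which $\pi_k=1$ for all $k\in W_0$, and let $v$ be a vertex of the smallest cube containing this point. From this point on, the ray lies in
$$
X\bigl(v,\textstyle\bigcup_iK_i\bigr)=P_1\times\dots\times P_r .
$$
Its $i$-th coordinate is a geodesic of constant speed which passes almost all members of $c_i$. So the speed is positive, and the endpoint lies beyond a tail of $c_i$. A sufficiently late tail is also a chain based at $v$. Thus $z\in Z(v;N_1,\dots,N_r)$.
\end{proof}

When $N$ is empty, the next lemma is a form of the bridge property of strongly separated hyperplanes \cite{BC}.

\begin{lem}\label{l:neck}
Let $P=X(v,N^\perp)$ and $E=X(v,N)$. Let $h_1<h_2<h_3$ be hyperplanes meeting $P$ such that $\{h_1,h_2\}^\perp=\{h_2,h_3\}^\perp=N$. Then there is a compact $Q\subset P$ such that every geodesic of $X$ from $\{\pi_{h_1}=0\}$ to $\{\pi_{h_3}=1\}$ meets $Q\times E$.
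\end{lem}

\begin{proof}
Join $v$ to $h_3$ by a segment in $P$. Let $A\subset N^\perp$ be the finite set of all $k$ such that $\pi_k$ is not constant on this segment. Put $Q=X(v,A)$. Then $Q$ meets $h_1$, $h_2$ and $h_3$.

A geodesic as in the statement meets $h_1,h_2,h_3$, in this order, at points $p_1,p_2,p_3$. Suppose that $\pi_k(p_2)>0$ for some $k\notin A$. By (C1), $\pi_k(p_j)>0$ for $j=1$ or for $j=3$. As $\pi_k$ vanishes on $Q$, it is constant neither on $h_2$ nor on $h_j$. By (C2), $k\in\{h_2,h_j\}^\perp=N$. Hence $p_2\in X(v,A\cup N)=Q\times E$.
\end{proof}

\section{Every complex with the chain condition is tame}\label{s:tame}

\begin{thm}\label{t:tame}
Let $X$ be a locally finite, finite dimensional CAT(0) cube complex with the chain condition. Then the action of $\Aut(X)$ on $\ov X$ is tame.
\end{thm}

\begin{proof}
Let $(g_n)$ be a sequence in $\Aut(X)$. Fix a vertex $o$ and put $x_n=g_n^{-1}o$. After passing to a subsequence, $\pi_k(x_n)$ is eventually constant for every hyperplane $k$. For $R\in\N$ define a pseudometric on $\ov X$ by
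$$
\rho_R(z,z')=\limsup_{n\to\infty}\ \sup_{y\in B(x_n,R)}\bigl|b^{x_n}_z(y)-b^{x_n}_{z'}(y)\bigr| .
$$
The inner supremum is the uniform distance between $b^o_{g_nz}$ and $b^o_{g_nz'}$ on $B(o,R)$.

It suffices to prove that each $\rho_R$ is separable. Indeed, choose a countable set which is dense for all $\rho_R$, and a subsequence along which $g_nz$ converges for every $z$ in this set. Along this subsequence, for every $z\in\ov X$ the functions $b^o_{g_nz}$ are uniformly Cauchy on each ball. So $g_nz$ converges.

Fix $R$ and $\eps>0$. On $X$ we have $\rho_R\le2d$. By Proposition \ref{p:strata} it remains to treat one stratum $Z=Z(v;N_1,\dots,N_r)$. By Lemma \ref{l:tits} there is $\eta>0$ such that
\begin{equation}\label{e:eta}
\delta(z,z')\le\eta\quad\Longrightarrow\quad\rho_R(z,z')\le\eps .
\end{equation}
Call $U\subset\Reg(v,N_i)$ \emph{small} if $\rho_R(z,z')\le\eps$ whenever $z,z'\in Z$ differ only in their $i$-th entries and both of these entries lie in $U$.

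\medskip\noindent
\textit{Claim.} Each $\Reg(v,N_i)$ is a countable union of small sets.

\medskip
Write $N=N_i$, $P=X(v,N^\perp)$ and $E=X(v,N)$, and use $v$ as base vertex. Let $W$ be the set of hyperplanes $k$ with $\pi_k(x_n)=1$ for large $n$. Lemma \ref{l:interval} applies to $W$. Replacing the entry $\zeta$ by $\zeta'$ moves a point of $Z$ by $\theta_i\delta(\zeta,\zeta')$ in the metric $\delta$. So, by \eqref{e:eta}, the set $\Reg(v,N)\cap\partial X(v,W)$ is a finite union of small sets.

Now let $\zeta\in\Reg(v,N)\setminus\partial X(v,W)$. The ray from $v$ to $\zeta$ crosses some $k$ with $\pi_k(x_n)=0$ for large $n$. By Lemma \ref{l:below} and \eqref{e:deep}, three consecutive and sufficiently late members of a regular chain for $\zeta$ give a triple $h_1<h_2<h_3$ with the following properties:
\begin{enumerate}
\item[(a)] the hypotheses of Lemma \ref{l:neck} hold;
\item[(b)] $\pi_{h_1}=0$ on $B(x_n,R)$ for all large $n$.
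\end{enumerate}
There are countably many triples with these properties. Fix one, together with its compact set $Q$. Let $V$ be the set of all points of $\Reg(v,N)$ whose ray from $v$ crosses $h_3$. It is enough to cover $V$ by countably many small sets.

Let $z,z'\in Z$ differ only in their $i$-th entries $\zeta,\zeta'\in V$. Since $N_j^\perp\subset N$ for $j\ne i$, the rays from $v$ to $z$ and $z'$ lie in $P\times E$ and have the same $E$-coordinate. The formula for Busemann functions on a product gives
\begin{equation}\label{e:product}
(b^v_{z'}-b^v_z)(q,e)=\theta_i\,(b^v_{\zeta'}-b^v_\zeta)(q),\qquad(q,e)\in P\times E .
\end{equation}
By Lemma \ref{l:below}, $\zeta$ lies beyond a chain all of whose members are greater than $h_3$. As $\theta_i>0$, so does $z$. Therefore, if $\pi_{h_1}(y)=0$, the ray from $y$ to $z$ reaches $\{\pi_{h_3}=1\}$. By Lemma \ref{l:neck} it contains a point $p\in Q\times E$. Then
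$$
b^v_z(y)=d(y,p)+b_z^v(p),\qquad b^v_{z'}(y)\le d(y,p)+b^v_{z'}(p).
$$
Subtract, apply \eqref{e:product}, and repeat with $z$ and $z'$ interchanged. We obtain
$$
|b^v_{z'}(y)-b^v_z(y)|\le\max_Q|b^v_{\zeta'}-b^v_\zeta|\qquad\text{whenever }\pi_{h_1}(y)=0 .
$$
By (b), $\rho_R(z,z')\le2\max_Q|b^v_{\zeta'}-b^v_\zeta|$. Since $C(Q)$ is separable, the Claim follows.

\medskip
Finally, replacing $\theta$ by $\theta'$ moves a point of $Z$ by $\|\theta-\theta'\|_2$ in the metric $\delta$. Cover the set of vectors $\theta$ by finitely many sets of diameter at most $\eta$. Changing one entry at a time, we see that $Z$ is a countable union of sets of $\rho_R$-diameter at most $(r+1)\eps$. As $\eps$ is arbitrary, $(Z,\rho_R)$ is separable.
\end{proof}

\begin{cor}
Let $X$ be the universal cover of a compact virtually special cube complex with fundamental group $G$. Then $(G,\ov X)$ and $(G,\partial X)$ are tame. Every element of their enveloping semigroups is the pointwise limit of a sequence in $G$, and both systems are representable on Banach spaces not containing $l_1$.
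\end{cor}

\begin{proof}
Combine \cite[Proposition B]{BHS}, Proposition \ref{p:fs}, and Theorems \ref{t:tame} and \ref{t:known}.
\end{proof}

\section{A CAT(0) group with no tame boundary}\label{s:example}

\subsection{The group}

We start with the quaternion lattice $\Gamma=\Gamma_{5,13}$ in $\mathrm{PGL}_2(\Q_5)\times\mathrm{PGL}_2(\Q_{13})$; see \cite{Mo} and \cite[Section 2.4]{BM}. Only the following facts about it are used.

\begin{enumerate}
\item[(L1)] $\Gamma$ is the fundamental group of a square complex with one vertex, three horizontal loops $a_1,a_2,a_3$ and seven vertical loops, whose link is the complete bipartite graph $K_{6,14}$. The universal cover is a product $T\times T'$ of regular trees of degrees $6$ and $14$. The group $\Gamma$ preserves the factors and acts simply transitively on the vertices.
\item[(L2)] Let $(e,e')$ be the base vertex, and let $B$ be the stabilizer in $\Gamma$ of $e\in T$. Then $B$ acts transitively on each sphere of $T$ centered at $e$.
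\end{enumerate}
Property (L2) holds because the closure of the projection of $\Gamma$ to $\mathrm{PGL}_2(\Q_5)$ contains $\mathrm{PSL}_2(\Q_5)$, whose vertex stabilizers are transitive on spheres.

By (L1), the stabilizer of $e'\in T'$ is the free group $F=\langle a_1,a_2,a_3\rangle$. The map $f\mapsto fe$ identifies $T$ with the Cayley tree of $F$. Let $H=\langle a_1,a_2\rangle$, and let $S\subset T$ be its Cayley tree.

\begin{defin}\label{d:group}
Put
$$
G=\bigl\langle\,\Gamma,\ t,\ u_1,\ u_2\ \big|\ [t,H]=[u_1,F]=[u_2,F]=1\,\bigr\rangle .
$$
\end{defin}

Add to the complex in (L1) three vertical loops $t,u_1,u_2$ and the eight commutator squares $[t,a_1]$, $[t,a_2]$, $[u_i,a_j]$. The link remains a simple bipartite graph. So $G$ is the fundamental group of a finite nonpositively curved square complex. In particular, it is torsion free and acts geometrically on a CAT(0) square complex, which we denote by $X_G$.

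Let $|g|$ be the word length with respect to the loops of this complex. Killing $t,u_1,u_2$ gives an action of $G$ on $T$ in which each generator moves $e$ by at most $1$. Counting the exponent sum of $t$ gives a homomorphism to $\Z$. Hence
\begin{equation}\label{e:length}
|f|=d_T(e,fe),\qquad|t^kf|\ge\max\{|k|,|f|\}\qquad(f\in F,\ k\in\Z).
\end{equation}

The letters $u_1,u_2$ are there only for the sake of the next lemma. It will let us control the orbits of $F$ in an arbitrary geometric action.

\begin{lem}\label{l:centralizer}
The centralizer of $\{u_1,u_2\}$ in $G$ is $F$.
\end{lem}

\begin{proof}
View $G$ as an HNN extension over $F$ with the two stable letters $u_1,u_2$. In the Bass--Serre tree, $u_i$ translates a line all of whose edges have stabilizer $F$. The two lines have exactly one common vertex. An element commuting with $u_1$ and $u_2$ preserves both oriented lines. It therefore fixes them pointwise, and belongs to $F$.
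\end{proof}

\subsection{Translates of the subtree $S$}

We regard $T$ as rooted at $e$. The \emph{depth} of a vertex is its distance from $e$.

\begin{lem}\label{l:tree}
Let $w_1,\dots,w_m$ be vertices of $S$. There are $\gamma\in B$ and $r\in\N$ such that each $w_j$ has
\begin{enumerate}
\item a proper descendant of depth $r$ in $S\setminus\gamma S$;
\item descendants of arbitrarily large depth in $S\cap\gamma S$.
\end{enumerate}
\end{lem}

\begin{proof}
The subgroup $B_0\subset B$ fixing every $w_j$ has finite index $\iota$. The sphere $\Sigma_r$ of radius $r$ has $6\cdot5^{r-1}$ vertices, of which $4\cdot3^{r-1}$ belong to $S$. By (L2), each $B_0$-orbit in $\Sigma_r$ has at least $|\Sigma_r|/\iota$ elements.

For large $r$ choose descendants $w'_j\in S\cap\Sigma_r$ of the $w_j$. Pick $\gamma$ uniformly in the finite permutation group induced by $B_0$ on $\Sigma_r$. The probability that $\gamma^{-1}w'_j\in S$ for some $j$ is at most $m\iota(3/5)^{r-1}$. This is less than $1$ for large $r$, so (1) holds for some $\gamma\in B_0$.

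Since $\gamma$ fixes $w_j$, we have $w_j\in S\cap\gamma S$. A vertex of $S\cap\gamma S$ other than $e$ has five children, three of them in $S$ and three in $\gamma S$. For $e$ these numbers are six, four and four. In either case some child lies in $S\cap\gamma S$. This gives (2).
\end{proof}

\subsection{Geodesics in an arbitrary geometric action}

Let $G$ act geometrically on a proper CAT(0) space $Y$. The element $t$ is hyperbolic, with translation length $\lambda>0$, say. Its minimal set splits as $\Min(t)=Y_0\times\R$. Each $h\in H$ preserves this splitting and translates the factor $\R$ by some amount $\sigma(h)$ \cite[II.6.8, II.6.10]{BH}. Fix $y_0=(p,0)\in\Min(t)$, and let $\ell(h)$ be the distance in $Y_0$ between $p$ and $hp$. Then
\begin{equation}\label{e:flat}
d(t^ky_0,hy_0)=\sqrt{\ell(h)^2+(k\lambda-\sigma(h))^2}\qquad(h\in H,\ k\in\Z).
\end{equation}
Choose $C\ge1$ such that $|g|/C-C\le d(y_0,gy_0)\le C|g|$ for all $g\in G$. Use \eqref{e:length} and \eqref{e:flat} with an integer $k$ for which $|k\lambda-\sigma(h)|\le\lambda$. This gives the first of the estimates
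\begin{equation}\label{e:slope}
\ell(h)\ge|h|/C-C-\lambda,\qquad|\sigma(h)|\le C|h| .
\end{equation}
The second follows from \eqref{e:flat} with $k=0$.

For $f\in F$ let $\bar f\in H$ be the longest prefix of the reduced word $f$ which lies in $H$. Thus $\bar f$ is the last vertex of $S$ on the path from $e$ to $f$ in $T$.

\begin{lem}\label{l:additive}
There is $C_0$ such that for all $k\ge1$ and $f\in F$,
$$
0\le d(t^ky_0,\bar fy_0)+d(\bar fy_0,fy_0)-d(t^ky_0,fy_0)\le C_0 .
$$
\end{lem}

\begin{proof}
We use twice the following consequence of properness. Let $K$ be $G$ or $F$, and suppose that a geodesic from $gy_0$ to $g'y_0$, with $g,g'\in K$, stays within distance $c$ of $Ky_0$. Then $g$ and $g'$ are joined by a path in the Cayley graph of $K$ whose vertices carry $y_0$ to points within distance $c'$ of the geodesic. Here $c'$ depends only on $c$.

View $G$ as an HNN extension over $H$ with stable letter $t$. Its Bass--Serre tree shows that every path from $t^k$ to $f$ in the Cayley graph of $G$ passes through $H$. Hence the geodesic $[t^ky_0,fy_0]$ comes within a uniform distance $C_1$ of some point $hy_0$ with $h\in H$.

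Next we check that the orbit $Fy_0$ is quasiconvex, by the usual argument for centralizers (cf.\ \cite{Ru}). Let $\tau=\max_id(y_0,u_iy_0)$. The set
$$
\{y\in Y:\ d(y,u_iy)\le\tau\text{ for }i=1,2\}
$$
is convex and contains $Fy_0$. By cocompactness each of its points is uniformly close to some $gy_0$, and then the pair $(g^{-1}u_1g,g^{-1}u_2g)$ belongs to a fixed finite set. By Lemma \ref{l:centralizer}, $g$ lies in one of finitely many cosets $Fg_j$. So this convex set is contained in a bounded neighborhood of $Fy_0$.

Every path from $h$ to $f$ in the tree $T$ passes through $\bar f$. It follows that $[hy_0,fy_0]$ comes within a uniform distance $C_2$ of $\bar fy_0$. Therefore
\begin{align*}
d(t^ky_0,fy_0)&\ge d(t^ky_0,hy_0)+d(hy_0,\bar fy_0)+d(\bar fy_0,fy_0)-2C_1-2C_2\\
&\ge d(t^ky_0,\bar fy_0)+d(\bar fy_0,fy_0)-2C_1-2C_2 .
\end{align*}
The other inequality is the triangle inequality.
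\end{proof}

Seen from a point far out on the axis of $t$, the direction towards $fy_0$ tells whether $f$ leaves $S$ early or late. The next lemma makes this precise. It is essential that $\varphi,\alpha,\beta$ do not depend on the scale $r$.

\begin{lem}\label{l:detect}
There are $\varphi\in C(\ov Y)$ and $\alpha<\beta$ with the following property. For every finite $\Omega\subset G$ and every $r\in\N$ there are $L,R\in\N$ such that, for all $f\in F$ and $\omega\in\Omega$,
$$
\varphi(t^{-L}f\omega y_0)\ge\beta\ \text{ if }|\bar f|\le r,\qquad
\varphi(t^{-L}f\omega y_0)\le\alpha\ \text{ if }|\bar f|\ge R .
$$
\end{lem}

\begin{proof}
Put $\kappa=2C^2/\sqrt{1+4C^4}<1$, and choose $M\in\N$ with $(1-\kappa)M\lambda>2C_0+3$. Define
$$
\varphi(z)=b_z^{y_0}(t^My_0),\qquad\alpha=\kappa M\lambda+C_0+1,\qquad\beta=M\lambda-C_0-2 .
$$
Then $\alpha<\beta$. For $h\in H$ and $L\ge1$ write
$$
J_L(h)=d(t^{L+M}y_0,hy_0)-d(t^Ly_0,hy_0).
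$$
Since $\varphi(t^{-L}fy_0)=d(t^{L+M}y_0,fy_0)-d(t^Ly_0,fy_0)$, Lemma \ref{l:additive} gives
\begin{equation}\label{e:J}
|\varphi(t^{-L}fy_0)-J_L(\bar f)|\le C_0 .
\end{equation}

By \eqref{e:length}, the points $t^{-L}fy_0$ leave every bounded set as $L\to\infty$, uniformly in $f$. Their distances from the points $t^{-L}f\omega y_0$, $\omega\in\Omega$, are bounded. Sequences at bounded distance from each other have the same limits in $\partial Y$, and $\varphi$ is continuous on the compact space $\ov Y$. So for all large $L$,
\begin{equation}\label{e:omega}
|\varphi(t^{-L}f\omega y_0)-\varphi(t^{-L}fy_0)|\le1\qquad(f\in F,\ \omega\in\Omega).
\end{equation}
For fixed $h$, formula \eqref{e:flat} shows that $J_L(h)\to M\lambda$ as $L\to\infty$. Fix $L$ so that \eqref{e:omega} holds and $J_L(h)\ge M\lambda-1$ for the finitely many $h\in H$ with $|h|\le r$. The first inequality of the lemma now follows from \eqref{e:J} and \eqref{e:omega}.

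By \eqref{e:slope} there is $R$ such that
$$
|s\lambda-\sigma(h)|\le2C^2\ell(h)\qquad\text{whenever }|h|\ge R\text{ and }s\in[L,L+M].
$$
For such $h$, the right side of \eqref{e:flat}, as a function of a real variable $k\in[L,L+M]$, has derivative at most $\kappa\lambda$. Thus $J_L(h)\le\kappa M\lambda$, and the second inequality follows in the same way.
\end{proof}

\subsection{An independent sequence}

\begin{thm}\label{t:wild}
Let the group $G$ of Definition \ref{d:group} act geometrically on a proper CAT(0) space $Y$. Then $(G,\partial Y)$ is not tame, and $E(G,\partial Y)$ contains a copy of $\beta\N$.
\end{thm}

\begin{proof}
Take $\varphi,\alpha,\beta$ from Lemma \ref{l:detect}. We construct inductively elements $g_n\in G$, and vertices $w_\nu$ of $S$ indexed by the finite binary words $\nu$. Put $w_\emptyset=e$.

Suppose that $w_\nu$ is defined for the words of length $n-1$. Apply Lemma \ref{l:tree} to these vertices to get $\gamma_n\in B$ and $r_n$. The set
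$$
\Omega_n=\{\omega\in B:\ d_{T'}(e',\omega e')=d_{T'}(e',\gamma_n^{-1}e')\}
$$
is finite by (L1). Apply Lemma \ref{l:detect} to $\Omega_n$ and $r_n$ to get $L_n$ and $R_n$, and put
$$
g_n=t^{-L_n}\gamma_n^{-1}.
$$
For each word $\nu$ of length $n-1$ choose two proper descendants of $w_\nu$:
$$
w_{\nu0}\in S\setminus\gamma_nS\ \text{ of depth }r_n,\qquad
w_{\nu1}\in S\cap\gamma_nS\ \text{ of depth at least }R_n .
$$

Let $w\in F$ be a descendant of $w_{\nu0}$ or of $w_{\nu1}$. Define $f\in F$ by $fe=\gamma_n^{-1}we$, and write $\gamma_n^{-1}w=f\omega$, so that $\omega\in B$. Both $f$ and $w$ fix $e'$. Hence
$$
d_{T'}(e',\omega e')=d_{T'}(fe',\gamma_n^{-1}we')=d_{T'}(e',\gamma_n^{-1}e'),
$$
that is, $\omega\in\Omega_n$. We have $g_nw=t^{-L_n}f\omega$.

The automorphism $\gamma_n^{-1}$ of $T$ carries the path from $e$ to $w$ onto the path from $e$ to $f$. So $|\bar f|$ is the depth of the last vertex of $\gamma_nS$ on the former path. This depth is less than $r_n$ if $w$ descends from $w_{\nu0}$, and at least $R_n$ if $w$ descends from $w_{\nu1}$. By Lemma \ref{l:detect},
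\begin{equation}\label{e:final}
\varphi(g_nwy_0)\ge\beta\ \text{ in the first case},\qquad
\varphi(g_nwy_0)\le\alpha\ \text{ in the second}.
\end{equation}

Now let $\nu\in\{0,1\}^\N$, and let $z_\nu\in\ov Y$ be a cluster point of the sequence $w_{\nu_1\dots\nu_m}y_0$, $m\in\N$. This sequence leaves every bounded set, so $z_\nu\in\partial Y$. By \eqref{e:final} and continuity, for every $n$,
$$
\varphi(g_nz_\nu)\ge\beta\ \text{ if }\nu_n=0,\qquad
\varphi(g_nz_\nu)\le\alpha\ \text{ if }\nu_n=1 .
$$
Thus $(\varphi\circ g_n)$ is an independent sequence on $\partial Y$.

Finally, the continuous map $\beta\N\to E(G,\partial Y)$, $\mathcal U\mapsto\lim_{\mathcal U}g_n$, is injective. Indeed, if a set belongs to one ultrafilter but not to another, and $\nu$ is its characteristic function, then the two limits differ at $z_\nu$.
\end{proof}

\section{Some consequences}

First we note that the failure of tameness takes place in a minimal system.

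\begin{prop}\label{p:minimal}
The systems $(G,\partial Y)$ in Theorem \ref{t:wild} are minimal.
\end{prop}

\begin{proof}
The complex $X_G$ has no free faces, so it is geodesically complete. It is not a product of two trees, since its link is not complete bipartite: the germs of $t$ are not adjacent to those of $a_3$. By rank rigidity \cite[Corollary B]{CS}, a group acting geometrically on a geodesically complete irreducible CAT(0) cube complex contains a rank one isometry. Let $g\in G$ be one.

An axis of $g$ is contracting \cite{BF}, hence Morse \cite{ChS}. The Morse property is invariant under quasi-isometries. So an axis of $g$ in $Y$ is Morse, and bounds no flat half-plane. Thus $g$ has rank one in $Y$. It fixes only the two endpoints of its axis, and their stabilizers are virtually cyclic. Hence $G$ is non-elementary. A non-elementary group containing a rank one isometry acts minimally on its limit set \cite{Ham}, which here is $\partial Y$.
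\end{proof}

\begin{cor}\label{c:nofs}
The group $G$ acts geometrically on a CAT(0) square complex, but it acts geometrically on no CAT(0) cube complex with the chain condition. In particular, none of its cocompact cubulations has a factor system.
\end{cor}

\begin{proof}
A cube complex carrying a geometric action is locally finite and finite dimensional. Apply Theorems \ref{t:wild} and \ref{t:tame}, and Proposition \ref{p:fs}.
\end{proof}

\begin{remarks}\
\begin{enumerate}
\item By Theorem \ref{t:known}, no CAT(0) boundary of $G$ is representable on a Banach space not containing $l_1$. Since $|E(G,\partial Y)|=2^{2^{\aleph_0}}$, some of the ultrafilter limits considered in \cite{GS} are not Borel maps.
\item The action of $G$ on the Roller compactification of $X_G$ is tame \cite{Me}. So the two standard compactifications of one cocompact square complex lie on opposite sides of the dichotomy.
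\item The group $G$ is the amalgam of $\langle\Gamma,u_1,u_2\rangle$ and $H\times\langle t\rangle$ over $H$. Each of these two groups acts geometrically on a product of two trees, and such a product satisfies the chain condition. Thus having a tame CAT(0) boundary is not preserved by amalgamation over a convex cocompact free subgroup.
\end{enumerate}
\end{remarks}

Our methods leave the following open.

\begin{question}
Is the boundary action tame for the fundamental group of every closed nonpositively curved Riemannian manifold? Can one CAT(0) group have both a tame and a non-tame boundary?
\end{question}

\end{document}
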